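\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}

\title[Complex hyperbolic tetrahedral groups]{The Discreteness Threshold for Complex Hyperbolic $(3,3,3,m)$ Tetrahedral Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cooper, Long and Thistlethwaite showed that some closed hyperbolic $3$-manifold groups can be deformed inside $PU(3,1)$. Small deformations are discrete and faithful. The parameter at which this stops is known for several families of triangle groups in $PU(2,1)$, but does not seem to have been found for any three-dimensional hyperbolic lattice.

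We find it for the tetrahedral reflection groups with cyclic diagram $(3,3,3,m)$, $4\le m\le\infty$. These are cocompact lattices for $m=4,5$ and a non-uniform lattice for $m=6$. The deformation is discrete and faithful if and only if one explicit product of two reflections is not elliptic. The proof rests on a single inequality between Hermitian forms and uses no computer calculation.
\end{abstract}
\maketitle

\section{Introduction}

Fix $4\le m\le\infty$. Let $\Gamma$ be the Coxeter group on $s_0,s_1,s_2,s_3$ in which $s_3s_0$, $s_0s_1$ and $s_1s_2$ have order $3$, $s_2s_3$ has order $m$, and $s_0s_2$ and $s_1s_3$ have order $2$. It is the reflection group of a tetrahedron in real hyperbolic $3$-space. The tetrahedron is compact for $m=4,5$, noncompact of finite volume for $m=6$, and of infinite volume for $m\ge7$; see \cite[\S6.9]{H}.

Put $\mu=2\cos(\pi/m)$ and $\zeta=e^{i\theta}$, where $0\le\theta\le\pi$. Give $\C^4$, with basis $\alpha_0,\dots,\alpha_3$, the Hermitian form
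\begin{equation}\label{eq:gram}
\bigl(\ip{\alpha_i}{\alpha_j}\bigr)=
\begin{pmatrix}
2&-\zeta&0&-1\\
-\bar\zeta&2&-1&0\\
0&-1&2&-\mu\\
-1&0&-\mu&2
\end{pmatrix},
\end{equation}
linear in the first variable. It is convenient to measure the deformation by
\[
h=|\mu+\zeta|^2=1+\mu^2+2\mu\cos\theta .
\]
The form has signature $(3,1)$ exactly when $h>6-2\mu^2$, which we always assume. The complex reflections $I_j(v)=v-\ip v{\alpha_j}\alpha_j$ then define a representation
\[
\rho_\theta\colon\Gamma\longrightarrow PU(3,1),\qquad s_j\longmapsto I_j .
\]
The representation $\rho_0$ is the real hyperbolic one. Up to isometry, the family contains every configuration of four complex hyperplanes with independent polar vectors and with the angles of the tetrahedron. We determine how far $\theta$ can be increased. Put
\[
W=(I_1I_0I_1)(I_3I_2I_3).
\]

\begin{theorem}\label{thm:main}
For every $4\le m\le\infty$ the following are equivalent:
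\begin{enumerate}
\item $\rho_\theta$ is discrete and faithful;
\item $W$ is not elliptic;
\item $h\ge4$, that is, $\cos\theta\ge(3-\mu^2)/(2\mu)$.
\end{enumerate}
\end{theorem}

\subsection{Idea of the proof}
We add one positive dimension to $\C^4$ and lift a vertex of the tetrahedron to a unit vector $e$. The lift is chosen so that neighbouring vectors in the orbit of $e$ are orthogonal. For a vector $x$ with $\ip xx=-1$, we study $f(v)=|\ip vx|^2$ on this orbit.

Suppose that $y,z$ are two orbit vectors with orthogonal common neighbours $w_1,w_2$, and that $|\ip yz|\ge2$. Bessel's inequality in the orthogonal complement of $y$ and $z$ gives
\[
f(w_1)+f(w_2)\le f(y)+f(z)-1 .
\]
Thus one can pass from $y$ to $z$ through a point where $f$ is definitely smaller than $\max(f(y),f(z))$. One such pair has $|\ip yz|=\sqrt h$, which accounts for the threshold.

We build a graph from cosets in $\Gamma$ and prove an estimate of this kind for every pair at distance two. Any two vertices are then joined by a geodesic along which the function has no peak. It follows that its sublevel sets are finite, which gives discreteness and faithfulness. No fundamental domain is needed, and the argument includes $h=4$.

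\subsection{The compact tetrahedra}
For the two cocompact groups, the same estimates describe the convex cocompact locus.

\begin{theorem}\label{thm:compact}
Let $m=4$ or $5$. Then $\rho_\theta$ is a convex cocompact embedding if and only if $h>4$. For $h=4$ it is a Zariski dense discrete embedding in which $W$ is unipotent. If moreover $m=4$, its image is a subgroup of infinite index in an arithmetic lattice of $PU(3,1)$ defined over $\mathbb Q(\sqrt{-7})$.
\end{theorem}

Passing to torsion-free subgroups of finite index, we obtain closed hyperbolic $3$-manifold groups whose deformation ends at an explicit group with accidental parabolics.

\subsection{Relation to earlier work}
The two-dimensional problem goes back to Goldman and Parker \cite{GP}, whose conjectured threshold for ideal triangle groups was proved by Schwartz \cite{S-Ann}. Schwartz \cite{S-ICM} conjectured that two short words control discreteness for every triangle group. The known cases include $(3,3,m)$, by Parker, Wang and Xie \cite{PWX} for finite $m$ and by Parker and Will \cite{PW} for $m=\infty$, and $(n,\infty,\infty)$, by Gongopadhyay and Pratoussevitch \cite{GoP2}.

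The reflections $I_1I_0I_1$, $I_2$, $I_3$ generate a $(3,3,m)$ triangle group, and by \cite{PWX,PW} its threshold is also $h=4$. Theorem~\ref{thm:main} therefore says that the tetrahedral group remains discrete and faithful for as long as this subgroup does. Our proof does not use those results.

Cooper, Long and Thistlethwaite \cite{CLT} studied deformations of closed hyperbolic $3$-manifold groups in $PU(3,1)$. Ballas, Paupert and Will \cite{BPW} considered cusped manifolds. Both papers concern deformations of the real representation and do not identify a discreteness threshold.

The closest work is that of Ma on groups generated by four complex reflections. In \cite{Ma1} he uses Dirichlet domains to prove discreteness along a whole interval of deformations of a tetrahedral group of infinite covolume. In \cite{Ma2} he uses Ford domains to treat a neighbourhood of one representation of another such group. To our knowledge, the cases $m=4,5,6$ of Theorem~\ref{thm:main} are the first sharp results for lattices of real hyperbolic $3$-space. Table~\ref{tab} compares these results. We do not treat the other three compact Coxeter tetrahedra with cyclic diagrams, whose labels are $(4,3,4,3)$, $(5,3,4,3)$ and $(5,3,5,3)$.

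\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.17\textwidth}p{0.43\textwidth}p{0.30\textwidth}@{}}
\hline
\textbf{Work}&\textbf{Groups}&\textbf{Range}\\
\hline
\cite{PWX,PW}&$(3,3,m)$ triangle groups in $PU(2,1)$&Sharp threshold\\
\cite{CLT}&Closed $3$-manifold groups in $PU(3,1)$&Near the real representation\\
\cite{Ma1}&A tetrahedral group of infinite covolume&A full interval\\
Present paper&$(3,3,3,m)$ groups, including three lattices&Sharp threshold\\
\hline
\end{tabular}
\caption{Discreteness ranges for complex hyperbolic deformations.}\label{tab}
\end{table}

Two techniques are borrowed. Gongopadhyay and Pratoussevitch \cite[\S5]{GoP1} prove separation by comparing a sum of Hermitian forms with the ambient form, in a way that remains valid at the critical parameter. Lemma~\ref{lem:bessel} is a comparison of that kind. The passage from pairs at distance two to all pairs is a quantitative version of the local-to-global principle for weakly peakless functions on graphs; see \cite[\S3]{BCCV} and the references there.

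\subsection*{Organisation}
Section~\ref{sec:setup} treats the element $W$ and the tiling at a vertex of the tetrahedron. Section~\ref{sec:criterion} contains the criterion and the Hermitian inequality. The graph is built in Section~\ref{sec:graph}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:pairs}. Theorem~\ref{thm:compact} is proved in Appendix~\ref{app}.

\section{Root coordinates and the vertex tiling}\label{sec:setup}

We use standard facts on roots and the Bruhat order from \cite[Chapter 5]{H}. Note that $2\le\mu^2\le4$. We write $\sigma=\mu+\zeta$ and $\varphi=(1+\sqrt5)/2$, so that $\mu\ge\varphi$ when $m\ge5$.

\subsection{The test element}
The matrix \eqref{eq:gram} has determinant $6-2\mu^2-h$ and is positive definite on the span of $\alpha_0,\alpha_1,\alpha_2$. This gives the signature stated above. Given any polar vectors with the prescribed angles, rescaling makes three of the four nonzero off-diagonal pairings negative. This gives the normal form \eqref{eq:gram}, up to complex conjugation.

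The action on $\C^4$ is irreducible. Indeed, an invariant subspace is either orthogonal to every $\alpha_j$, or contains one of them and hence all of them.

\begin{lemma}\label{lem:W}
The element $W$ is elliptic if $h<4$, unipotent parabolic if $h=4$, and loxodromic if $h>4$. If $h<4$, then $\rho_\theta$ is not discrete and faithful.
\end{lemma}

\begin{proof}
$W$ is the product of the reflections in $\beta=\alpha_0+\zeta\alpha_1$ and $\beta'=\alpha_2+\mu\alpha_3$, and $\ip\beta{\beta'}=-\sigma$. On the plane spanned by $\beta,\beta'$ it is nontrivial, with determinant $1$ and trace $h-2$. It acts trivially on the quotient by this plane. The plane is positive definite when $h<4$. This gives the three types.

At $\theta=0$ we have $h>4$, so the word defining $W$ has infinite order in $\Gamma$. Its image under a discrete and faithful representation cannot be elliptic.
\end{proof}

\subsection{The vertex tiling}
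The subgroup $\Delta=\langle s_1,s_2,s_3\rangle$ is the symmetry group of the regular tiling by triangles with $m$ triangles at each vertex. This is the octahedron for $m=4$, the icosahedron for $m=5$, and a Euclidean or hyperbolic tiling for $m\ge6$. Any three pairwise adjacent vertices span a triangle.

Let $P_1\subset P_2\subset P_3$ be the vertex, edge and triangle such that $P_j$ is fixed by the two generators other than $s_j$. The letters $V,E,F$ denote vertices, edges and triangles. Two triangles are \emph{adjacent} if they share an edge. A \emph{corner} is a pair $(V,F)$ with $V\in F$.

Enlarge the real span of $\alpha_1,\alpha_2,\alpha_3$ by three basis vectors $\omega_1,\omega_2,\omega_3$. Extend its symmetric form by $(\omega_i,\alpha_j)=\delta_{ij}$ and $(\omega_i,\omega_j)=0$, and let $\Delta$ act by reflections. Define a symmetric $\Delta$-invariant function on pairs of cells by
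\[
d(gP_i,g'P_j)=-(g\omega_i,g'\omega_j).
\]
It vanishes on incident cells, and $\omega_j-g\omega_j=\sum_{i=1}^3d(P_i,gP_j)\,\alpha_i$.

Put $[k]=\sin(k\pi/m)/\sin(\pi/m)$, or $[k]=k$ if $m=\infty$. Then
\begin{equation}\label{eq:quantum}
[k-1]+[k+1]=\mu[k],\qquad [k]^2+[k+1]^2=\mu[k][k+1]+1 .
\end{equation}
Also $[k]\ge1$ for $1\le k\le m-1$, and $[k]\ge\mu$ for $2\le k\le m-2$.

\begin{lemma}[Values of $d$]\label{lem:d}
The function $d$ is nonnegative and has the following properties.
\begin{enumerate}
\item If $F$ has vertices $V_1,V_2,V_3$ and $E=V_1V_2$, then for every triangle $F'$,
\[
d(E,F')=d(V_1,F')+d(V_2,F'),\qquad \mu\,d(F,F')=\textstyle\sum_i d(V_i,F').
\]
\item Let $F_0,F_1,\dots$ be consecutive triangles around a vertex $U$, and let $E_k=UV_k$ be the common edge of $F_k$ and $F_{k+1}$. Then
\[
d(F_k,F_0)=[k]^2,\qquad d(E_k,F_0)=d(V_k,F_0)=[k][k+1].
\]
\item Let each of $P,Q$ be a vertex or an edge, neither contained in the other. If they lie in a common triangle, then $d(P,Q)=1$. Otherwise $d(P,Q)\ge\mu^2$.
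\item If $F,F'$ are distinct and not adjacent, then $d(F,F')\ge\mu^2$.
\item Let $V\notin F$. If $V$ lies in a triangle adjacent to $F$, then $d(V,F)=\mu$, and we call $V$ an \emph{apex} over $F$. Otherwise $d(V,F)\ge\mu(\mu^2-1)\ge\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three vectors
\[
\omega_1+s_1\omega_1-\omega_2,\qquad
\omega_2+s_2\omega_2-\omega_1-\mu\omega_3,\qquad
\omega_3+s_3\omega_3-\mu\omega_2
\]
are orthogonal to $\alpha_1,\alpha_2,\alpha_3$, hence fixed by $\Delta$. Fix a triangle $F'$ and write $d(P)=d(P,F')$. For a flag $V\subset E\subset F$, let a star denote the other choice of one member when the remaining two are kept. Pairing the fixed vectors with a translate of $\omega_3$ gives
\begin{gather*}
d(V)+d(V^*)=d(E),\qquad d(E)+d(E^*)=d(V)+\mu\,d(F),\\
d(F)+d(F^*)=\mu\,d(E)+1 .
\end{gather*}
The first two relations give (1). Part (2) follows by induction on $k$, using \eqref{eq:quantum}.

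Let $t$ be the reflection in a positive root $\beta$, and suppose $g<tg$ in the Bruhat order. Then $g^{-1}\beta$ is positive, so $g\omega_j-tg\omega_j$ is a nonnegative multiple of $\beta$. Hence $d(P_i,gP_j)$ is nondecreasing in $g$. In particular it is nonnegative, and it is at least its value on any subword of a reduced word for $g$.

Represent a pair of cells as $(P_i,gP_j)$ with $g$ shortest. If $g\ne1$, every reduced word for $g$ begins with $s_i$ and ends with $s_j$. Since $s_1$ and $s_3$ commute, an initial or final letter $s_1$ or $s_3$ stands next to $s_2$, unless $g$ has length one.

In (3), the pairs in a common triangle have $g=s_1$, $s_2$, $s_1s_2$ or $s_2s_1$, with value $1$. For the other pairs $g$ involves $s_3$. It then has the subword $s_2s_3s_2$, preceded by $s_1$ if $i=1$ and followed by $s_1$ if $j=1$. Each of these subwords has value $\mu^2$. In (4) there is a subword $s_3s_2s_3$, again of value $\mu^2$. The first assertion of (5) is the case $k=1$ of (2). For the second, $g\notin\langle s_1,s_2\rangle s_3$, so there is a subword $s_1s_2s_3s_2s_3$, of value $\mu^3-\mu$.
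\end{proof}

\section{The no-peak criterion}\label{sec:criterion}

\begin{thm}[No-peak criterion]\label{thm:criterion}
Let $\Phi$ be a real function on the vertices of a connected graph, bounded below, and let $\delta>0$. Suppose that any two vertices $y,z$ at distance two have a common neighbour $w$ with
\begin{equation}\label{eq:nopeak}
\Phi(w)\le\max\bigl(\Phi(y),\Phi(z)\bigr)-\delta .
\end{equation}
Then any two vertices of $\{\Phi\le L\}$ are joined within this set by a geodesic of length at most $1+4(L-\inf\Phi)/\delta$. If each vertex has only finitely many neighbours in $\{\Phi\le L\}$, this set is finite.
\end{thm}

\begin{proof}
Among the geodesics $v_0,\dots,v_k$ joining the two vertices, choose one for which $\sum\Phi(v_i)$ is within $\delta/2$ of the infimum. Replacing an interior vertex by the vertex given by \eqref{eq:nopeak} produces another geodesic. Therefore
\[
\Phi(v_i)\le\max\bigl(\Phi(v_{i-1}),\Phi(v_{i+1})\bigr)-\delta/2\qquad(0<i<k).
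\]
The maximum of $\Phi$ on the path is thus attained at an end, so the path lies in $\{\Phi\le L\}$.

If one increment $\Phi(v_i)-\Phi(v_{i-1})$ exceeds $-\delta/2$, the next is at least $\delta/2$, and so are all later ones. Apart from at most one step, $\Phi$ first falls and then rises by at least $\delta/2$ per step. This bounds $k$. The last assertion follows because a locally finite graph of bounded diameter is finite.
\end{proof}

We verify \eqref{eq:nopeak} by means of the following inequality.

\begin{lemma}[The Hermitian inequality]\label{lem:bessel}
In a Hermitian space of signature $(n,1)$, let $\ip xx=-1$ and $f(v)=|\ip vx|^2$. Let $Y,Z$ be vectors with
\[
A=\ip YY\ge0,\qquad B=\ip ZZ\ge0,\qquad \nu=|\ip YZ|>\sqrt{AB}.
\]
If $w_1,\dots,w_j$ are orthonormal and orthogonal to $Y$ and $Z$, then
\[
\sum_{i=1}^jf(w_i)\le\frac{(B+\nu)f(Y)+(A+\nu)f(Z)}{\nu^2-AB}-1 .
\]
\end{lemma}

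\begin{proof}
The span of $Y,Z$ has signature $(1,1)$, so its orthogonal complement is positive definite. Write $x=x'+x''$ accordingly. Inverting the Gram matrix of $Y,Z$ gives
\[
-\ip{x'}{x'}\le\frac{Bf(Y)+Af(Z)+2\nu\sqrt{f(Y)f(Z)}}{\nu^2-AB}.
\]
By Bessel's inequality, $\sum f(w_i)\le\ip{x''}{x''}=-1-\ip{x'}{x'}$. Now use $2\sqrt{f(Y)f(Z)}\le f(Y)+f(Z)$.
\end{proof}

\section{The graph of sites}\label{sec:graph}

From now on $h\ge4$. Then $\cos\theta\ge-1/4$, and $\cos\theta>0$ if $m=4$ or $5$.

\subsection{The extra dimension}
Adjoin to $\C^4$ a basis vector $e$ with
\[
\ip ee=1,\qquad \ip e{\alpha_0}=-1,\qquad \ip e{\alpha_j}=0\quad(j=1,2,3).
\]
The new Gram matrix has determinant $-h$ and is positive definite on the span of $e,\alpha_0,\alpha_1,\alpha_2$. Hence $\C^5$ has signature $(4,1)$. The formula for $I_j$ defines a linear action of $\Gamma$ on $\C^5$, trivial on the line orthogonal to $\C^4$. The vector $e$ is fixed by $\Delta$, and $I_0e=e+\alpha_0$ is orthogonal to $e$.

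We need two more vectors. The first is
\[
u=\tfrac12(e+I_0I_1I_3I_0e)=e+\alpha_0+\tfrac12(\zeta\alpha_1+\alpha_3).
\]
It is orthogonal to $e,\alpha_0,\alpha_1,\alpha_3$, hence null, and $\ip u{\alpha_2}=-\sigma/2$.

The second is used only for $m=4,5$. Put $\lambda=\sqrt{h/(6-2\mu^2)}$. Let $q$ be the vector orthogonal to $e,\alpha_0,\alpha_2,\alpha_3$ with $\ip q{\alpha_1}=-\lambda$. It is fixed by $K=\langle s_0,s_2,s_3\rangle$. The Gram determinant of $e,\alpha_0,\alpha_2,\alpha_3$ is $2-\mu^2$, so Cramer's rule gives $\varepsilon:=\ip qq=\lambda^2(\mu^2-2)/h$. Explicitly,
\begin{equation}\label{eq:lambda}
\varepsilon=0,\quad\lambda^2=h/2\quad(m=4);\qquad\quad
\varepsilon=\varphi/2,\quad\lambda^2=h\varphi^2/2\quad(m=5).
\end{equation}

\subsection{Sites and their neighbours}

\begin{defn}
The \emph{ordinary sites} are the cosets $\gamma\Delta$ with $\gamma\in\Gamma$. If $m=4$ or $5$, there are also \emph{central sites}, the cosets $\gamma K$. The vector $\wh v$ of a site $v$ is $\gamma e$ or $\gamma q$ respectively. Write $o$ for the site $\Delta$. The graph $\G$ has the sites as its vertices. Its edges are the $\Gamma$-translates of
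\[
\{o,\ s_0o\},\qquad \{o,\ s_0s_1s_3s_0o\},\qquad\text{and, for }m=4,5,\qquad\{o,\ K\}.
\]
We call them \emph{sides}, \emph{diagonals} and \emph{spokes}.
\end{defn}

The graph is connected because $\Delta$ and $s_0$ generate $\Gamma$. The two ends of a side or a spoke have orthogonal vectors. We do not assume that $v\mapsto\wh v$ is injective.

The neighbours of $o$ are indexed by the corners, edges and, for $m=4,5$, vertices of the tiling:
\[
v(gP_1,gP_3)=gs_0o,\qquad v(gP_2)=gs_0s_1s_3s_0o,\qquad v(gP_1)=gK\qquad(g\in\Delta).
\]
Put $u_E=gu$ for $E=gP_2$, and $q_V=gq=\wh v(V)$ for $V=gP_1$. We use three kinds of incidence among these neighbours.

\begin{itemize}
\item If two corners have the same triangle, or have the same vertex and adjacent triangles, their sites are joined by a side. This follows from $s_0s_js_0o=s_js_0o$ for $j=1,3$.
\item The sites $o$, $v(E)$ and the four sites $v(V,F)$ with $V\subset E\subset F$ form an \emph{octahedron} $O_E$. Indeed, $O_{P_2}$ is the orbit of $o$ under $\langle s_0,s_1,s_3\rangle\cong S_4$, which acts on it as on the two-element subsets of a four-element set. Opposite sites are joined by diagonals and the other pairs by sides. Two of the four corners are opposite when both entries differ. Since this subgroup fixes $u$, the vector $u_E$ is the midpoint of each of the three diagonals and is orthogonal to all six site vectors.
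\item For $m=4,5$, the site $v(V)$ is joined by a spoke to every $v(V,F)$.
\end{itemize}

\begin{lemma}[Pairings]\label{lem:pairings}
We have
\begin{align}
\ip{\wh v(V,F)}{\wh v(V',F')}&=1-d(V,V')-d(F,F')-\zeta d(V,F')-\bar\zeta d(V',F),\label{eq:cc}\\
\ip{\wh v(V,F)}{u_E}&=-\tfrac12\bar\sigma\bigl(\zeta d(E,V)+d(E,F)\bigr),\label{eq:cu}\\
\ip{u_E}{u_{E'}}&=-\tfrac14h\,d(E,E'),\label{eq:uu}
\end{align}
and, for $m=4,5$,
\begin{equation}\label{eq:q}
\begin{gathered}
\ip{\wh v(V,F)}{q_{V'}}=-\lambda\bigl(\zeta d(V',V)+d(V',F)\bigr),\\
\ip{u_E}{q_V}=-\tfrac12\lambda\bigl(\zeta+\sigma d(V,E)\bigr),\qquad
\ip{q_V}{q_{V'}}=\varepsilon-\lambda^2d(V,V').
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\ip v{\alpha_j}=-t_j$ for $j=1,2,3$. Then $gv-v=\sum_jt_j(\omega_j-g\omega_j)$ for $g\in\Delta$, since both sides are cocycles which agree on the generators. With sums over $i=1,2,3$, this gives
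\begin{equation}\label{eq:coords}
\begin{gathered}
\wh v(V,F)=e+\alpha_0+\sum\bigl(\zeta d(P_i,V)+d(P_i,F)\bigr)\alpha_i,\\
u_E=u+\tfrac12\sigma\sum d(P_i,E)\alpha_i,\qquad
q_V=q+\lambda\sum d(P_i,V)\alpha_i .
\end{gathered}
\end{equation}
By invariance, the second vector in each pairing may be taken to be $e+\alpha_0$, $u$ or $q$. The pairings of $(\alpha_1,\alpha_2,\alpha_3)$ with these are $(-\bar\zeta,0,-1)$, $(0,-\bar\sigma/2,0)$ and $(-\lambda,0,0)$. Also $e+\alpha_0$ is orthogonal to $u$ and $q$, and $\ip uq=-\lambda\zeta/2$. Substitution gives the formulas.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $x\in\C^5$ satisfy $\ip xx=-1$. For each $L$, only finitely many corners $(V,F)$ satisfy $|\ip{\wh v(V,F)}x|\le L$, and only finitely many edges $E$ satisfy $|\ip{\wh v(E)}x|\le L$.
\end{lemma}

\begin{proof}
The tiling is finite for $m=4,5$, so let $m\ge6$. The form $\ip vv+2|\ip vx|^2$ is positive definite. Hence the unit vectors in question have bounded coordinates.

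By \eqref{eq:coords} and $\cos\theta\ge-1/4$, the $\alpha_3$-coordinate of $\wh v(V,F)$ has modulus at least $\frac12d(P_3,F)$. The $\alpha_2$-coordinate of $\wh v(E)=2u_E-e$ is $\sigma d(P_2,E)$. Thus $d(P_3,F)$ and $d(P_2,E)$ are bounded.

Finally, $d(P_j,gP_j)=\frac12(\omega_j-g\omega_j,\omega_j-g\omega_j)$. For $j=2,3$, let $\ell$ be the distance between the centres of $P_j$ and $gP_j$. The last expression is a positive multiple of $\ell^2$ when $m=6$, and of $\cosh\ell-1$ when $m\ge7$. Only finitely many centres lie within a bounded distance.
\end{proof}

\section{Pairs at distance two and the full threshold}\label{sec:pairs}

For $x\in\C^5$ with $\ip xx=-1$, put $f(v)=|\ip{\wh v}x|^2$ for each site $v$. Define $\Phi=f$ on ordinary sites and $\Phi=f-\frac14$ on central sites. Call a pair of sites at distance two \emph{good} if, for every such $x$, it has a common neighbour satisfying \eqref{eq:nopeak} with $\delta=\frac14$. This property is $\Gamma$-invariant.

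We show that every pair at distance two is good. We may assume that $o$ or $K$ is a common neighbour. In the lemmas below, pairs that are equal or adjacent are discarded.

\subsection{A test for good pairs}

\begin{lemma}\label{lem:test}
Let $y,z$ be sites at distance two. Let $w_1,\dots,w_j$, with $j=1$ or $2$, be ordinary common neighbours whose vectors are orthonormal. Let $Y$ be either $\wh y$ or one of the midpoints $\frac12(\wh y+\wh w_i)$, and choose $Z$ similarly for $z$. Suppose that $Y,Z$ are orthogonal to every $\wh w_i$, and that $A=\ip YY\ge0$, $B=\ip ZZ\ge0$ and $\nu=|\ip YZ|>0$ satisfy
\begin{equation}\label{eq:test}
j(\nu^2-AB)\ge A+B+2\nu .
\end{equation}
Then there is a constant $\kappa\le1$ such that, for every $x$,
\[
\min_if(w_i)\le\kappa\max\bigl(f(y),f(z)\bigr)-\tfrac12 .
\]
In particular the pair is good. If \eqref{eq:test} is strict, then $\kappa<1$.
\end{lemma}

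\begin{proof}
Lemma~\ref{lem:bessel} gives $\sum f(w_i)\le af(Y)+bf(Z)-1$ with $a,b>0$, and \eqref{eq:test} says that $a+b\le j$. If $Y$ is a midpoint, use $f(Y)\le\frac12(f(y)+f(w_i))$ and move the term in $f(w_i)$ to the left. Do the same for $Z$. We obtain
\[
\sum c_if(w_i)\le a'f(y)+b'f(z)-1,
\]
where $a',b'>0$, $c_i\ge1-\frac12(a+b)\ge0$, and $\sum c_i-(a'+b')=j-(a+b)\ge0$. Divide by $\sum c_i$, which lies in $(0,2]$.
\end{proof}

We call the $w_i$ \emph{witnesses}. Condition \eqref{eq:test} is the following lower bound on $\nu$.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
(A,B)&(1,1)&(0,1)&(0,0)\\\hline
\text{one witness}&3&1+\sqrt2&2\\
\text{two witnesses}&2&\frac12(1+\sqrt3)&1
\end{array}
\end{equation}
The condition becomes weaker as $A$ or $B$ decreases. Unless we say otherwise, $Y=\wh y$, $Z=\wh z$, and the only witness is $o$.

\subsection{Pairs with a central common neighbour}

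\begin{lemma}\label{lem:cell}
For $m=4,5$, every pair of neighbours of $K$ at distance two is good.
\end{lemma}

\begin{proof}
The neighbours of $K$ form the $K$-orbit of $o$. Their vectors lie in the Euclidean affine space $e+\operatorname{span}_{\mathbb R}(\alpha_0,\alpha_3,\alpha_2)$. There they form a regular octahedron for $m=4$ and a regular icosahedron for $m=5$. The edges of this polyhedron are sides, of length $\sqrt2$, and $\ip{\wh y}{\wh z}=1-\frac12|\wh y-\wh z|^2$.

Let $m=4$. Then $y,z$ are opposite, and their midpoint is the centre $c=e+\alpha_0+\alpha_3+\alpha_2/\sqrt2$. This vector is orthogonal to $e,\alpha_0,\alpha_2,\alpha_3$, and
\[
|\ip c{\alpha_1}|^2=|\zeta+1/\sqrt2|^2=h/2=\lambda^2 .
\]
So $c$ is $q$ multiplied by a number of modulus one. Hence
\begin{equation}\label{eq:oct}
2f(K)\le f(y)+f(z).
\end{equation}
Since $\Phi(K)=f(K)-\frac14$, the pair is good.

Let $m=5$, so that $1/\varepsilon=2/\varphi$. If $y,z$ are opposite, then $\nu=\varphi^2$. Lemma~\ref{lem:bessel}, applied with the unit vector $q/\sqrt\varepsilon$, gives
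\begin{equation}\label{eq:ico1}
\tfrac2\varphi f(K)\le\tfrac1\varphi\bigl(f(y)+f(z)\bigr)-1 .
\end{equation}
Otherwise $\nu=\varphi$, and $y,z$ have two adjacent common neighbours $w_1,w_2$ on the icosahedron. The same lemma gives
\begin{equation}\label{eq:ico2}
f(w_1)+f(w_2)+\tfrac2\varphi f(K)\le\varphi\bigl(f(y)+f(z)\bigr)-1 .
\end{equation}
In both inequalities the coefficients of $f$ on the two sides have the same sum, because $2+2/\varphi=2\varphi$. This sum is less than $4$, so the pair is good.
\end{proof}

\subsection{Two sides}

\begin{lemma}\label{lem:sides}
If two sites at distance two are joined by a path of two sides, they form a good pair.
\end{lemma}

\begin{proof}
We may take $y=v(V,F)$ and $z=v(V',F')$. Let $N$ be their pairing \eqref{eq:cc}. Up to exchanging $y$ and $z$, there are three cases.

\medskip(a) \emph{$V=V'$.} For $m=4,5$ apply Lemma~\ref{lem:cell} at the common neighbour $v(V)$. Let $m\ge6$, and let $F,F'$ be $k$ steps apart around $V$, where $2\le k\le m/2$. Then $|N|=[k]^2-1$ by Lemma~\ref{lem:d}(2). If $k=2$, then $|N|=\mu^2-1\ge2$, and the corner at $V$ between $F$ and $F'$ gives a second witness. If $k\ge3$, then $[k]\ge\mu^2-1\ge2$, so $|N|\ge3$.

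\medskip(b) \emph{$V\ne V'$ and $V'\in F$.} Let $F,F'$ be $k$ steps apart around $V'$, where $1\le k\le m/2$. Lemma~\ref{lem:d}(2) gives
\[
N=-[k]\bigl([k]+\zeta[k\pm1]\bigr).
\]
If $k=1$ and the sign is minus, then $V\in F'$, and $y,z$ are adjacent in $O_{VV'}$. If $k=1$ and the sign is plus, then $|N|=\sqrt h\ge2$, and $v(V',F)$ is a second witness.

If $k\ge2$, then \eqref{eq:quantum} and $2\mu\cos\theta=h-1-\mu^2$ give
\[
|N|^2=[k]^2\Bigl(1+\frac{[k][k\pm1]}\mu(h-1)\Bigr)\ge\mu^2h .
\]
For $m\ge5$ this yields $|N|\ge2\varphi>3$.

For $m=4$, let $F''$ be the second triangle on the edge $E=VV'$. It is adjacent to $F'$. The site $w=v(V',F'')$ is therefore joined to $z$ by a side, and it is opposite to $y$ in $O_E$. Take the witnesses $o,w$ and $Y=u_E=\frac12(\wh y+\wh w)$. Then $\nu=\frac12|N|\ge\sqrt2>\frac12(1+\sqrt3)$.

\medskip(c) \emph{$V\notin F'$ and $V'\notin F$.} Let $V_1=V,V_2,V_3$ be the vertices of $F$. Put $r_i=d(V_i,F')/\mu$ and
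\[
S=d(V,V')+r_2+r_3+(h-\mu^2)r_1 .
\]
Define $S'$ by exchanging the two corners. By Lemma~\ref{lem:d}(1), $d(F,F')=r_1+r_2+r_3$. Since $h-\mu^2=1+2\mu\cos\theta$, it follows that $\Re N=1-\frac12(S+S')$. We claim that
\begin{equation}\label{eq:claim}
d(V,V')+r_2+r_3\ge\mu^2 .
\end{equation}
As $r_1\ge1$ and $h\ge\mu^2$, the claim gives $S\ge h$, and by symmetry $S'\ge h$. Hence $|N|\ge h-1\ge3$, as required.

If $V,V'$ are not adjacent, \eqref{eq:claim} follows from Lemma~\ref{lem:d}(3). Suppose they are adjacent and that $r_2+r_3<\mu^2-1$. The triangles $F,F'$ are not adjacent, because the two vertices opposite a common edge are never adjacent for $m\ge4$. Thus $r_1+r_2+r_3\ge\mu^2$ by Lemma~\ref{lem:d}(4). So $r_1>1$, and $V$ is not an apex over $F'$.

By Lemma~\ref{lem:d}(5), each of $V_2,V_3$ lies in $F'$ or is an apex over $F'$. If one of them lay in $F'$, then $V$ would be adjacent to it and to $V'$, and so would be an apex. Hence both are apexes. Then $r_2+r_3=2$, which forces $m\ge7$. But two apexes over $F'$ are three steps apart around a vertex of $F'$, so for $m\ge7$ they are not adjacent. This contradiction proves \eqref{eq:claim}.
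\end{proof}

\subsection{Pairs involving a diagonal}

\begin{lemma}\label{lem:diag}
Every pair at distance two of the form $v(E),v(E')$ or $v(E),v(V,F)$ is good.
\end{lemma}

\begin{proof}
Let $y=v(E)$. We always take $Y=u_E=\frac12(\wh y+\wh o)$.

For $z=v(E')$ take $Z=u_{E'}$ and use \eqref{eq:uu}. If $E,E'$ lie in a triangle $F$ and meet at $V$, then $\nu=h/4\ge1$. The site $v(V,F)$ belongs to both octahedra and is a second witness. Otherwise $\nu\ge\mu^2h/4\ge2$.

Now let $z=v(V,F)$. If $z$ is joined by a side to one of the four corner sites of $O_E$, then Lemma~\ref{lem:sides} applies. This covers $E\subset F$, so assume $E\not\subset F$. Put $p=d(E,V)$ and $r=d(E,F)/\mu$. Then $r\ge1$ by Lemma~\ref{lem:d}(1) and (5). For $Z=\wh z$, formula \eqref{eq:cu} and $h\ge4$ give
\begin{equation}\label{eq:pr}
\begin{split}
\nu^2&\ge p^2+\mu^2r^2+(3-\mu^2)pr\\
&=\mu^2\bigl(r-\tfrac p2\bigr)^2+\bigl(1-\tfrac{\mu^2}4\bigr)p^2+3pr\ \ge\ 3pr .
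\end{split}
\end{equation}

\medskip(a) \emph{$V\in E$.} Number the triangles around $V$ from $F_0=F$, so that $E=E_k$ with $1\le k\le(m-1)/2$. If $k=1$, then $z$ is joined by a side to $v(V,F_1)\in O_E$. If $k\ge2$, then $m\ge5$, and \eqref{eq:pr} with $p=0$ gives
\[
\nu\ge[k][k+1]\ge\mu^2\ge\varphi^2>1+\sqrt2 .
\]

\medskip(b) \emph{$V\notin E$.} If $pr\ge2$, then $\nu\ge\sqrt6>1+\sqrt2$. By Lemma~\ref{lem:d}(3), this holds unless $V$ and $E$ span a triangle $F'$. In that case $p=1$. Let $F'$ be $k$ steps from $F$ around $V$, where $1\le k\le m/2$. Lemma~\ref{lem:d}(1) and (2) give
\[
\mu r=[k]\bigl([k-1]+[k+1]\bigr)=\mu[k]^2 .
\]
So $pr\ge2$ unless $k=1$.

If $k=1$, the triangles $F,F'$ share an edge $E'=VV'$ with $V'\in E$. The site $w=v(V',F')$ lies in $O_E$ and is opposite to $z$ in $O_{E'}$. Take the witnesses $o,w$ and $Z=u_{E'}=\frac12(\wh z+\wh w)$. Then $\nu=h/4\ge1$.
\end{proof}

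\subsection{Pairs involving a central site}

\begin{lemma}\label{lem:central}
For $m=4,5$, every pair at distance two that contains a central site is good.
\end{lemma}

\begin{proof}
The neighbours of a central site are ordinary, so we may take $o$ as a common neighbour. We use \eqref{eq:q} and Lemma~\ref{lem:d}. Since $\cos\theta>0$, the modulus $|a\zeta+b|$ increases with $a,b\ge0$.

For $v(V')$ and $v(V,F)$ with $V\ne V'$, there are two cases. If $V'\in F$, then $\nu=\lambda$, and $v(V',F)$ is a second witness. Otherwise $\nu\ge\lambda|\zeta+\mu|\ge2\lambda$.

For $v(V)$ and $v(E)$ with $V\in E$, choose $F\supset E$. The site $v(V,F)$ is joined to them by a spoke and a side. So the pair is a translate of one just treated. If $V\notin E$, represent $v(E)$ by the midpoint $u_E$. Then
\[
\nu\ge\tfrac12\lambda|2\zeta+\mu|=\tfrac12\lambda\sqrt{2h+2-\mu^2}.
\]

For $v(V)$ and $v(V')$ we have $\nu\ge\lambda^2-\varepsilon$.

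By \eqref{eq:lambda}, these give the following lower bounds for $\nu$.
\[
\begin{array}{l|c|c|c}
\text{pair}&\text{witnesses}&m=4&m=5\\\hline
v(V'),\ v(V,F),\ V'\in F&2&\sqrt2&2.2\\
v(V'),\ v(V,F),\ V'\notin F&1&2\sqrt2&4.5\\
v(V),\ v(E),\ V\notin E&1&h/2&3.1\\
v(V),\ v(V')&1&h/2&4.4
\end{array}
\]
For $m=4$, the first two rows meet the bounds in column $(0,1)$ of \eqref{eq:table}, and the last two meet those in column $(0,0)$. For $m=5$ we have $\varepsilon<1$, and every row exceeds the bound in column $(1,1)$.
\end{proof}

\subsection{The proof of the full threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:W}, (1) implies (2), and (2) is equivalent to (3). Assume (3), and fix $x$ with $\ip xx=-1$.

Lemmas~\ref{lem:cell}--\ref{lem:central} cover every pair at distance two, so $\Phi$ satisfies \eqref{eq:nopeak}. Also $\Phi\ge-\frac14$. Central sites have finite degree. By Lemma~\ref{lem:finite}, applied to translates of $x$, each ordinary site has finitely many neighbours below any given level. Theorem~\ref{thm:criterion} now shows that all sublevel sets of $f$ are finite.

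Let $\Sigma\subset\Gamma$ have relatively compact image in $PU(3,1)$. Its elements have determinant $\pm1$, so they form a bounded set of linear maps of $\C^5$. Thus $f(\gamma o)$ and $f(\gamma s_0o)$ are bounded for $\gamma\in\Sigma$. The first bound shows that $\Sigma$ meets only finitely many cosets $\gamma_i\Delta$. The second, with Lemma~\ref{lem:finite} applied to $\gamma_i^{-1}x$, shows that it meets each in a finite set, since the stabiliser of a corner in $\Delta$ has order two.

Hence $\Sigma$ is finite. So $\rho_\theta$ has discrete image and finite kernel. Under the real reflection representation, which is faithful and irreducible, a finite normal subgroup of $\Gamma$ fixes a negative vector. Its fixed subspace is invariant, hence is the whole space. The kernel is therefore trivial.
\end{proof}

\appendix
\section{Convex cocompactness and the critical groups}\label{app}

This appendix is not needed for Theorem~\ref{thm:main}.

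\begin{proof}[Proof of Theorem~\ref{thm:compact}]
For $m=4,5$ the graph $\G$ is locally finite, and $\Gamma$ acts on it properly and cocompactly. Let $h>4$. Then \eqref{eq:test} is strict in every application made for these values of $m$. There are finitely many orbits of pairs at distance two, so one constant $\kappa<1$ serves for all these applications.

Choose $\tau$ with $\kappa<\tau<1$. Put $f_\tau=f$ on ordinary sites and $f_\tau=\tau f$ on central sites. A pair treated by Lemma~\ref{lem:test} has a witness $w$ with
\[
f_\tau(w)\le(\kappa/\tau)\max\bigl(f_\tau(y),f_\tau(z)\bigr).
\]
In \eqref{eq:oct}--\eqref{eq:ico2}, substituting $f(K)=f_\tau(K)/\tau$ makes the sum of the coefficients on the left strictly larger than that on the right. So the remaining pairs also satisfy such an inequality with a factor less than one.

Take $x\in\C^4$. The orthogonal projections of $e$ and $q$ to $\C^4$ are nonzero, and each is orthogonal to a positive definite subspace of dimension three. They are therefore negative vectors. It follows that $f_\tau$ has a positive lower bound. It also follows that $f(\gamma o)$ is a constant multiple of $\cosh^2\operatorname{dist}(x,\gamma p)$, where $p$ is the point fixed by $\Delta$ and the holomorphic curvature is $-4$.

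Theorem~\ref{thm:criterion}, applied to $\log f_\tau$, now bounds the graph distance from $o$ to $\gamma o$ by an affine function of $\operatorname{dist}(x,\gamma p)$. The orbit map is thus a quasi-isometric embedding, which in rank one is equivalent to convex cocompactness. For $h\le4$, Lemma~\ref{lem:W} shows that $\rho_\theta$ is not a convex cocompact embedding.

Let $h=4$. A subgroup of $PU(3,1)$ that is not Zariski dense fixes a boundary point or preserves a proper totally geodesic subspace, which is real or complex hyperbolic \cite{CG}. By irreducibility, only a real hyperbolic $3$-space could be preserved. The four polar lines would then be real for one real structure, and
\[
\ip{\alpha_0}{\alpha_1}\ip{\alpha_1}{\alpha_2}\ip{\alpha_2}{\alpha_3}\ip{\alpha_3}{\alpha_0}=\mu\zeta
\]
would be real. This is false, since $0<\cos\theta<1$.

Finally let $m=4$ and $h=4$, so that $\mu\zeta=(1+\sqrt{-7})/2$. In the basis $\alpha_0,\zeta\alpha_1,\zeta\alpha_2,\alpha_3$, the form and the four reflections have entries in $\Z[(1+\sqrt{-7})/2]$. The unitary group of the form over this ring is an arithmetic lattice. Lattices in $PU(3,1)$ have virtual cohomological dimension at least $5$, whereas $\Gamma$ has virtual cohomological dimension $3$. So the index is infinite.
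\end{proof}

\end{document}
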